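\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mv}[1]{\text{\textup{\textsc{#1}}}}
\newcommand{\sgs}{\operatorname{sgs}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Cerny}{\v{C}ern\'y}

\title{Gathering Particles Under Uniform External Control\\ in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the full tilt model, all particles in a polyomino slide as far as possible in a chosen direction, and they merge when they meet. For a polyomino with $n$ corners, $n_c$ of them convex, Fekete et al.\ compute a sequence of moves that gathers all particles in $\bigO(n_cn^2)$ time, which is cubic in the worst case. We reduce this to $\bigO(n^2)$, the time currently needed just to decide whether such a sequence exists. The sequence is returned as a straight-line program. One algorithm is deterministic, but its sequence may be very long. A second is randomized and uses $\bigO(n_c^2n\log n)$ moves. Both extend to arbitrary synchronizing automata. We also show how to write out a sequence of $\bigO(n_c^2n)$ moves deterministically in $\bigO(n^2+n_c^2n)$ time, and that gathering two particles takes $\Theta(n_cn)$ moves in the worst case. Lowering the exponent of $n_c$ in the bound $\bigO(n_c^2n)$ would give a polynomial improvement of the cubic bound in \Cerny's problem for binary automata.
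\end{abstract}

\section{Introduction}

Particles that deliver a drug inside the body are too small to be steered one by one. They can be driven by an external field, but then all of them receive the same command, and only the walls around them make them behave differently. The \emph{full tilt model} captures this situation: The environment is a polyomino, and each command makes every particle slide up, down, left, or right until it reaches a wall. A \emph{gathering sequence} brings all particles to one position, even if initially every position is occupied.

Fekete, Friemel, Kramer, Reinhardt, Rieck, and Scheffer~\cite{tilt} recognized gathering sequences as synchronizing words of an automaton whose size is linear in the number~$n$ of corners of the polyomino. They decide in $\bigO(n^2)$ time whether a gathering sequence exists. Their main algorithm finds one in $\bigO(n_cn^2)$ time, where $n_c\le n$ counts the convex corners. The same expression bounds the length of the sequence.

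Is finding a gathering sequence really harder than deciding that there is one? The answer depends on how the sequence is returned. If it must be written out move by move, then any algorithm with running time $\bigO(n^{3-\varepsilon})$ would be a major advance on \Cerny's conjecture. A controller, however, only needs a description from which it can read off the moves. A standard description of this kind is a \emph{straight-line program} (SLP), which builds a word by concatenating previously built words.

\subsection{Our contributions}

We prove the following results for gatherable polyominoes.

\begin{itemize}
\item An SLP for a gathering sequence can be computed deterministically in $\bigO(n^2)$ time (Corollary~\ref{cor:quadratic}). The sequence itself may be exponentially long.
\item A randomized algorithm computes in $\bigO(n^2)$ time an SLP for a sequence of $\bigO(n_c^2n\log n)$ moves that gathers with probability at least $1-1/n$ (Theorem~\ref{thm:random}).
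\item A gathering sequence of length $\bigO(n_c^2n)$ can be written out deterministically in $\bigO(n^2+n_c^2n)$ time (Theorem~\ref{thm:explicit}).
\item Any two particles can be gathered with $2n_cn+2$ moves. This is asymptotically optimal over the whole range of $n_c$ (Corollaries~\ref{cor:pair} and~\ref{cor:lower}).
\item A length bound $\bigO(n_c^{2-\varepsilon}n)+g(n_c)$, for any function $g$, would imply that synchronizing binary automata with $m$ states have synchronizing words of length $\bigO(m^{3-\varepsilon})$ (Corollary~\ref{cor:barrier}).
\end{itemize}

The third result confirms the quadratic length bound conjectured in~\cite{tilt} when $n_c\in\bigO(\sqrt n)$. We do not settle that conjecture in general: For $n_c\in\Theta(n)$, our bound on the length is still cubic.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:quadratic} presents the deterministic quadratic algorithm. Section~\ref{sec:plans} constructs a small structure that merges all pairs of states, and Section~\ref{sec:short} turns it into short gathering sequences. Lower bounds follow in Section~\ref{sec:lower}, and open questions in Section~\ref{sec:conclusions}.

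\subsection{Related work}

Gathering was first studied for particles that move in single steps; see~\cite{icra}. For the full tilt model, Becker et al.~\cite{particle} route and permute particles with isolated obstacles, as we do in Section~\ref{sec:lower}. Recent work~\cite{simple} settles the complexity of reconfiguration without holes. Besides the algorithm above, \cite{tilt} contains an $\Omega(n^2)$ lower bound on the length and a simulation of binary automata, both with $\Theta(n)$ convex corners.

For an automaton with $m$ states and alphabet $\Sigma$, Eppstein~\cite{eppstein} finds a synchronizing word in $\bigO(m^3+|\Sigma|m^2)$ time. Kiefer and Ryzhikov~\cite{kr} obtain the same time bound for words of minimum rank, and they use SLPs to represent such words. We are not aware of an earlier $\bigO(m^{3-\varepsilon})$-time algorithm for any representation of the word. Whether synchronizability can be decided in subquadratic time is open~\cite{open}.

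\Cerny~\cite{cerny} constructed automata whose shortest synchronizing words have length $(m-1)^2$, and this is conjectured to be the worst case. No upper bound $\bigO(m^{3-\varepsilon})$ is known; see~\cite{shitov,szykula} and the recent preprint~\cite{preprint}. Closest to our length bounds is a theorem of Berlinkov and Szyku{\l}a~\cite{bs} on automata with a short word of small rank. Applied to polyominoes, it gives $\bigO(n_c^2n)$ moves for two particles and $\bigO(n_c^3n)$ moves for all of them. We use their idea of letting other words act on the image of a fixed word.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of~\cite{tilt}. A polyomino $P$ is a finite, connected set of \emph{pixels} in $\mathbb Z^2$, given by its boundary $\partial P$. A \emph{segment} is a maximal run of pixels in a row or column. A move from $\{\mv u,\mv d,\mv l,\mv r\}$ sends each pixel to the corresponding end of its segment. We write $p\cdot w$ for the result of applying a sequence $w$ to $p$, and extend this notation to sets. The sequence \emph{gathers} a set $C$ if $|C\cdot w|=1$, and $\sgs(C)$ is the length of a shortest such sequence. We call $P$ \emph{gatherable} if some sequence gathers all its pixels. Of two consecutive moves along the same axis, the first has no effect, so shortest sequences alternate between horizontal and vertical moves.

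All automata are complete and deterministic, with state set $Q$, alphabet $\Sigma$, and $m=|Q|$. Words and maps act on the right. The \emph{image} of $u$ is $Q\cdot u$, its \emph{rank} is $|Q\cdot u|$, and its \emph{fibers} are the non-empty preimages of single states. A word of rank $1$ is \emph{synchronizing}, and so is an automaton that has such a word. For $X\subseteq Q$, let $\rt(X)$ be the length of a shortest word $w$ with $|X\cdot w|=1$.

A \emph{pair} is a set of two states. The \emph{pair graph} has a vertex for each pair and one more vertex $\bot$ that stands for all singletons. It has an edge $x\to x\cdot a$ for each pair $x$ and letter $a$. A word \emph{merges} $x$ if it sends $x$ to $\bot$. An automaton is synchronizing if and only if every pair can be merged, which a backward search from $\bot$ decides in $\bigO(|\Sigma|m^2)$ time. All our algorithms begin with this test.

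An SLP is a list of \emph{rules}, each defining a word as a letter, the empty word $\varepsilon$, or the concatenation of two earlier words. Running times refer to a word RAM that compares coordinates in constant time.

\begin{lemma}[{\cite[Section~3.2]{tilt}}]\label{lem:tilt}
From $\partial P$ one can compute in $\bigO(n\log n)$ time an automaton $A(P)$ whose letters are the four moves and whose states are $m\le 2n$ pixels. These pixels are closed under all moves and include $p\cdot\mv{dl}$ for every pixel $p$.
\end{lemma}

Thus $P$ is gatherable if and only if $A(P)$ is synchronizing, and $\mv{dl}\,w$ gathers $P$ whenever $w$ synchronizes $A(P)$. We also need a form of the classical ascending chain argument~\cite{pin,bs}.

\begin{lemma}\label{lem:chain}
Consider a synchronizing automaton and a map $u\colon Q\to Q$ with image $S$. If $S\cdot wu=S$ for all words $w$ with $|w|<m$, then $|S|=1$.
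\end{lemma}
\begin{proof}
Let maps act linearly on $\mathbb R^Q$, and let $\chi$ be the characteristic vector of $S$. The spaces $\operatorname{span}\{\chi w:|w|\le i\}$ start with dimension $1$ and grow strictly until they become constant. Hence the words with $|w|<m$ already span all vectors $\chi w$. For these words, $wu$ permutes $S$, so $\chi wu=\chi$. Therefore $\chi wu$ is a multiple of $\chi$ for every word $w$. If $w$ is synchronizing, then $\chi wu$ has exactly one non-zero entry.
\end{proof}

\section{Gathering in quadratic time}\label{sec:quadratic}

The usual strategy merges one pair at a time and spends quadratic time on each. We instead perform most merges in linear time, using a small stock of precomputed words. When the stock is exhausted, the remaining states are so symmetric that one additional word lets us halve their number.

Consider a synchronizing automaton. Some state $o$ is reachable from all states, and we can find one from the strongly connected components. A backward breadth-first search yields words $\alpha_q$ with $q\cdot\alpha_q=o$, where $\alpha_o=\varepsilon$ and every other $\alpha_q$ has the form $a\,\alpha_{q\cdot a}$ for a letter $a$. These words need $\bigO(m)$ rules, and we tabulate their actions on $Q$ in $\bigO(m^2)$ time.

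We maintain a word $u$ together with its action on $Q$. Throughout this section, $S=Q\cdot u$ denotes its current image. Call $u$ \emph{stable} if $S\cdot\alpha_qu=S$ for all $q\in Q$. The algorithm is as follows.

\begin{enumerate}
\item Set $u\leftarrow\varepsilon$.
\item While $u$ is not stable, pick $q$ with $S\cdot\alpha_qu\ne S$ and set $u\leftarrow u\alpha_qu$.
\item If $|S|=1$, return $u$.
\item Find a word $g$ with $S\cdot gu\ne S$.
\item Find a word $v$ that ends in $u$ and has $|S\cdot v|\le|S|/2$. Set $u\leftarrow uv$ and go to Step~2.
\end{enumerate}

Every update lowers the rank, and the new word both begins and ends with the old one. Consequently, states only ever leave $S$, and fibers of $u$ are only ever united.

Step~5 relies on steering a gap of the image into a fiber of size one. This idea also underlies the method of avoiding words~\cite{szykula}.

\begin{lemma}\label{lem:halve}
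Let $u$ be stable and $S\cdot gu\ne S$. Given the action of $g$ on $S$, a word $v$ as in Step~5 and its action on $S$ can be computed in $\bigO(|S|^2)$ time with $\bigO(|S|\log|S|)$ rules.
\end{lemma}
\begin{proof}
For any $a,b\in S$, we first construct a word $h$ that permutes $S$ and sends $b$ to $a$. By stability, $\alpha_au$ and $\alpha_bu$ permute $S$. They send $a$ and $b$, respectively, to $o\cdot u$. If $\ell$ is the length of the cycle of $a$ under $\alpha_au$, then
\[h=\alpha_bu\,(\alpha_au)^{\ell-1}\]
is as required. Repeated squaring defines $h$ with $\bigO(\log|S|)$ rules. Its action on $S$ is obtained from the cycle decomposition in $\bigO(|S|)$ time.

Now start with $v=gu$, so that $S\cdot v\subsetneq S$. As long as $|S\cdot v|>|S|/2$, some $a\in S$ shares its image under $v$ with no other state of $S$. Choose $b\in S\setminus S\cdot v$ and take $h$ as above. Then $S\cdot vh\subseteq S\setminus\{a\}$, and therefore $S\cdot vhv\subseteq (S\cdot v)\setminus\{a\cdot v\}$. We replace $v$ by $vhv$ and repeat. There are fewer than $|S|$ iterations, each taking $\bigO(|S|)$ time.
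\end{proof}

\begin{theorem}\label{thm:slp}
For a synchronizing automaton, an SLP with $\bigO(m\log^2m)$ rules for a synchronizing word can be computed deterministically in $\bigO(|\Sigma|m^2)$ time.
\end{theorem}
\begin{proof}
Call an execution of Steps~4 and~5 a \emph{phase}. In phase $i\ge1$ we have $|S|\le m/2^{i-1}$, so there are at most $\log_2m$ phases. By Lemma~\ref{lem:halve}, Step~5 takes $\bigO(m^2)$ time and $\bigO(m\log m)$ rules in total. There are fewer than $m$ updates of $u$. For each, we compute the new action, image, and fibers in $\bigO(m)$ time. It remains to implement Steps~2 and~4.

For Step~2, we keep a table with a row for each state $q$ and a column for each fiber $F$ of $u$. Its entry is $|\{s\in S:s\cdot\alpha_q\in F\}|$. We have $S\cdot\alpha_qu\ne S$ exactly if row $q$ has an entry greater than $1$. By storing the number of such entries in each row, we find a suitable $q$, or detect stability, in $\bigO(m)$ time. When a state leaves $S$, we decrement one entry per row. When two fibers are united, we add their columns. Both events cost $\bigO(m)$ time and occur fewer than $m$ times.

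For Step~4, we run a single backward search in the pair graph, which we interrupt between phases. It maintains a set $R$ of vertices, initially $\{\bot\}$. From each vertex of $R$, pointers lead to $\bot$ or to a pair merged by $u$. A phase first inserts all pairs merged by $u$ that are not yet in $R$. We list these pairs whenever two fibers are united, in $\bigO(m^2)$ total time. The phase then performs $m$ rounds. Each round takes the vertices that are in $R$ at its start and have not been scanned before, scans their incoming edges, and inserts the new tails with pointers. Every edge is scanned at most once overall, so the search takes $\bigO(|\Sigma|m^2)$ time.

After the rounds of phase $i$, the set $R$ contains every pair that is merged by $wu$ for some $|w|\le m$. By Lemma~\ref{lem:chain}, it contains a pair of states of $S$, which we find in $\bigO(|S|^2)$ time. The pointers of this pair spell a word $g$ of length at most $im$, the number of rounds so far. A pair that is once merged by $u$ remains so, and hence $S\cdot gu\ne S$. Computing the action of $g$ on $S$ takes $\bigO(im\cdot m/2^i)$ time, which sums to $\bigO(m^2)$. The words $g$ need $\bigO(m\log^2m)$ rules in total.
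\end{proof}

Together with Lemma~\ref{lem:tilt}, this gives our first result for polyominoes.

\begin{corollary}\label{cor:quadratic}
Given $\partial P$, a deterministic algorithm computes in $\bigO(n^2)$ time an SLP with $\bigO(n\log^2n)$ rules for a gathering sequence, or reports that $P$ is not gatherable.
\end{corollary}

Each update at least doubles the length of $u$, so this sequence can be exponentially long. The next two sections address the length.

\section{Merging all pairs with few letters}\label{sec:plans}

Fix a synchronizing automaton and an idempotent map $e\colon Q\to Q$ with image $K$ of size $k$. For now, applying $e$ is free of charge. A \emph{merging plan} assigns a word $w_x$ to every pair $x\subseteq K$ such that iterating $x\mapsto x\cdot w_xe$ leads from every such pair to $\bot$. Its \emph{cost} is $\sum_x|w_x|$. Our aim is a plan of cost $\bigO(km)$, although there are $\binom k2$ pairs to serve.

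Let $\Gamma$ be the pair graph, whose edges we call \emph{paid}, extended by a \emph{free} edge $x\to x\cdot e$ for every pair $x$. A \emph{cut family} is a set $\HH$ of non-empty sets of pairs such that
\begin{itemize}
\item any two members of $\HH$ are disjoint or nested,
\item no free edge leaves a member of $\HH$, and
\item every paid edge leaves at most one member of $\HH$.
\end{itemize}
An \emph{arborescence} is a spanning tree of $\Gamma$ directed towards $\bot$. It must leave every member of a cut family $\HH$, so it has at least $|\HH|$ paid edges. We first bound the size of cut families and then construct an arborescence that matches one.

\subsection{Cut families are small}

We let longer and longer words act on the image of $e$. Set $u_0=e$ and $M_0=\{e\}$. For $j\ge1$, let $M_j$ be the semigroup generated by the maps $u_{j-1}wu_{j-1}$ with $|w|\le j$. Let $u_j$ be an idempotent of minimum rank in $M_j$. It exists because every map has an idempotent power. With $S_j=Q\cdot u_j$, we have $K=S_0\supseteq S_1\supseteq\cdots$.

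For $g\in M_j$, the map $u_jgu_j$ has rank $|S_j|$ by minimality, so $gu_j$ permutes $S_j$. These permutations are closed under composition and thus form a group $G_j$. For $j\ge1$, we have $u_ju_{j-1}=u_j=u_{j-1}u_j$, so $wu_j$ and $(u_{j-1}wu_{j-1})u_j$ agree on $S_j$. Hence, for all $j\ge0$,
\begin{equation}\label{eq:group}
\text{if $|w|\le j$, then $wu_j$ acts on $S_j$ as an element of $G_j$.}
\end{equation}
In particular, $|S_{m-1}|=1$ by Lemma~\ref{lem:chain}. Let $N_j$ be the number of orbits of $G_j$ on the pairs in $S_j$.

\begin{lemma}\label{lem:orbits}
$\sum_{j=0}^{m-2}N_j\le2(k-1)m$.
\end{lemma}
\begin{proof}
Number $K=\{s_1,\dots,s_k\}$ so that every $S_j$ is an initial segment. For $2\le b\le|S_j|$, let $\mu_j(b)$ be the number of orbits of $G_j$ on $S_j$ that meet $I_b=\{s_1,\dots,s_{b-1}\}$. In each orbit of pairs, choose a member $\{s_a,s_b\}$ with $a<b$ and $a$ minimum. Then $s_a$ is the first state of its own orbit, so the chosen pair is determined by $b$ and an orbit meeting $I_b$. Thus $N_j\le\sum_{b=2}^{|S_j|}\mu_j(b)$.

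Fix $b$, and let $D_j$ be the set of states whose distance from $I_b$, counted in letters, is exactly $j$. We claim that $\mu_j(b)\le|D_j|+1$ whenever $b\le|S_j|$. Let $z$ be a state reachable from all states, and let $O$ be an orbit that meets $I_b$ and does not contain $z\cdot u_j$. By~\eqref{eq:group}, $u_j$ maps every state within distance $j$ of $O\cap I_b$ into $O$. So $z$ is farther away, and some state $q$ has distance exactly $j$ from $O\cap I_b$. Since $q\cdot u_j\in O$, \eqref{eq:group} also shows that $q$ is not within distance $j$ of $I_b\setminus O$. Hence $q\in D_j$, and different orbits yield different states $q$. This proves the claim.

The sets $D_j$ are disjoint, so $\mu_j(b)$ sums to at most $m+(m-1)$ over the relevant $j\le m-2$. There are $k-1$ values of $b$.
\end{proof}

\begin{lemma}\label{lem:cuts}
Every cut family $\HH$ has at most $2(k-1)m$ members.
\end{lemma}
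\begin{proof}
For $H\in\HH$ and a vertex $x$, let the \emph{depth} $\dep_H(x)$ be the number of members $H'\in\HH$ with $x\in H'\subseteq H$. It is positive exactly if $x\in H$, and a letter lowers it by at most $1$. Let $\lev(H)$ be the least $j$ such that $H$ contains a pair $x\subseteq S_j$ with $\dep_H(x)\le j+1$, or $\infty$ if there is no such $j$. We call such a pair a \emph{witness} for $H$.

We show by induction that $H$ is closed under $M_j$ whenever $\lev(H)\ge j$. For $j=0$, this holds because no free edge leaves $H$. Let $j\ge1$ and $x\in H$. By induction, $x\cdot u_{j-1}$ lies in $H$. It is a pair in $S_{j-1}$, and $\lev(H)>j-1$, so its depth is at least $j+1$. Therefore $x\cdot u_{j-1}w\in H$ for $|w|\le j$, and a further application of $u_{j-1}$ stays in $H$. Thus $H$ is closed under the generators of $M_j$.

As $u_{m-1}$ sends every pair to $\bot$, it follows that $\lev(H)\le m-2$ for all $H\in\HH$. Now let $\lev(H)=j$. Being closed under $M_j$, the set $H$ contains the whole $G_j$-orbit of its witness. Moreover, every pair $x\subseteq S_j$ in $H$ has $\dep_H(x)\ge j+1$. This is trivial for $j=0$, and otherwise follows from $S_j\subseteq S_{j-1}$ and $\lev(H)>j-1$.

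Suppose that two members $H\ne H'$ of level $j$ have witnesses in the same orbit. Both contain this orbit, so they are nested, say $H\subsetneq H'$. The witness $x'$ of $H'$ then has $\dep_{H'}(x')\ge\dep_H(x')+1\ge j+2$, a contradiction. Hence at most $N_j$ members have level $j$, and Lemma~\ref{lem:orbits} applies.
\end{proof}

\subsection{Computing a merging plan}

The next lemma is the arborescence theorem of Edmonds~\cite{edmonds} and Fulkerson~\cite{fulkerson} for costs $0$ and $1$. We use the path-growing implementation of Gabow et al.~\cite{ggst} and give the details, because these costs make it run in linear time.

\begin{lemma}\label{lem:arborescence}
In time linear in the size of $\Gamma$, one can compute a cut family $\HH$ and an arborescence with exactly $|\HH|$ paid edges.
\end{lemma}
\begin{proof}
Each vertex is unvisited, finished, or contained in a \emph{cluster} on a stack. Initially, $\bot$ is finished and all other vertices are unvisited. A cluster keeps the unexamined edges starting in it in two lists, \emph{ready} and \emph{waiting}. To visit a vertex, we push it as a singleton cluster, with its free edge ready and its paid edges waiting. Whenever the stack is empty, we visit any unvisited vertex.

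Let $X$ be the top cluster. If it has no ready edge, we add $X$ to $\HH$ and make its waiting edges ready. Otherwise, we remove a ready edge from the list and look at its head $y$. If $y\in X$, we discard the edge. If not, $X$ \emph{selects} the edge, and we proceed as follows.
\begin{itemize}
\item If $y$ is unvisited, we visit it.
\item If $y$ lies in a cluster $Y$ on the stack, we replace the clusters from $Y$ up to $X$ by their union and concatenate their lists. They become the \emph{children} of the new cluster, and their selected edges join them in a cycle.
\item If $y$ is finished, we finish all vertices on the stack and empty it.
\end{itemize}

When $X$ is added to $\HH$, all examined edges starting in $X$ end in $X$. So all edges leaving $X$ are waiting. Hence they are paid and leave no earlier member of $\HH$, which shows that $\HH$ is a cut family. At least one edge leaves $X$, because $\bot$ is reachable. Thus $X$ goes on to select an edge and is added only once.

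We now assign an \emph{exit} to each cluster, from the top down. The exit of a maximal cluster is its selected edge. If a cluster has exit $f$, then so does the child containing the tail of $f$. Every other child takes its own selected edge. By induction on clusters, the exits of the singletons lead from every vertex of a cluster, within that cluster, to the tail of its exit. The exits of maximal clusters lead to $\bot$ without cycles. We obtain an arborescence $T$ that leaves each cluster exactly once.

A paid edge of $T$ became ready when some $H\in\HH$ containing its tail was added. It was then selected by a cluster containing $H$, so it leaves $H$. Hence $T$ has at most $|\HH|$ paid edges, and therefore exactly $|\HH|$.

If we number the vertices in the order of their visits, then the clusters on the stack are intervals. Thus we can test $y\in X$ in constant time and find $Y$ by popping the clusters that will be united. Lists are concatenated in constant time. To assign an exit $f$, we walk from its tail up to the cluster that selected it, and these walks meet each cluster once.
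\end{proof}

\begin{theorem}\label{thm:plan}
A merging plan of cost at most $2(k-1)m$ exists and can be computed in $\bigO(|\Sigma|m^2)$ time.
\end{theorem}
\begin{proof}
Let $T$ be the arborescence from Lemma~\ref{lem:arborescence}. No arborescence has fewer paid edges, and $T$ has at most $2(k-1)m$ of them by Lemma~\ref{lem:cuts}. Call a pair $y\not\subseteq K$ \emph{passable} if its outgoing edge in $T$ is paid. Then $y\cdot e$ is a proper descendant of $y$, as otherwise switching to the free edge would save a paid edge. The child of $y$ whose subtree contains $y\cdot e$ is \emph{preferred}. List the vertices of $T$ in post-order, taking preferred children last.

For a pair $x\subseteq K$, follow $T$ from $x$. The first edge is paid, because the free edge of $x$ is a loop. Continue as long as the walk has just entered a passable pair from its preferred child. Let $w_x$ be the word read, and let $y$ be the last vertex. The edge leaving a passable pair can only be used after the edge leaving its preferred child, so different walks share no edge. This bounds the cost.

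Finally, $x\cdot w_xe=y\cdot e$ comes after $x$ in the post-order. Indeed, if $y=\bot$ or $y\subseteq K$, then $y\cdot e=y$. If the outgoing edge of $y$ is free, then $y\cdot e$ is the parent of $y$. Otherwise, $y$ is passable and was entered from a child other than the preferred one, whose subtree comes later. So the words $w_x$ form a merging plan. All steps take linear time.
\end{proof}

\section{Computing short gathering sequences}\label{sec:short}

Let $P$ be gatherable and consider $A(P)$. Convex corners come in four orientations. We rotate $P$ so that lower-left corners are the least frequent ones. As observed in~\cite{tilt}, the word $c=\mv{dl}$ decreases a coordinate of every pixel that is not in a lower-left corner. Hence $e=c^m$ is idempotent on $Q$, and its image $K$ has size $k\le n_c/4$.

Applying $e$ is not really free: It takes $2m$ moves, and a plan may do so $\binom k2$ times for a single pair. Usually, however, a shorter power of $c$ suffices. For $s\in K$, let $d(s)$ be the largest number of applications of $c$ that a state of $s\cdot e^{-1}$ needs to reach $s$. These preimages are disjoint, so $\sum_{s\in K}d(s)\le m$. If $y\cdot e=\{s,s'\}$ for pairs $y$ and $\{s,s'\}$, then the \emph{shortened power} $c^{\max\{d(s),d(s')\}}$ has the same effect on $y$. A path in a merging plan arrives at each pair at most once. Thus its shortened powers have total length at most
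\begin{equation}\label{eq:powers}
2\sum_{\{s,s'\}\subseteq K}\bigl(d(s)+d(s')\bigr)\le2(k-1)m.
\end{equation}

\begin{corollary}\label{cor:pair}
In a gatherable polyomino, any two pixels can be gathered with at most $2n_cn+2$ moves.
\end{corollary}
\begin{proof}
The sequence $\mv{dl}\,e$ brings both pixels into $K$. Follow the plan from Theorem~\ref{thm:plan}, shortening all powers but the last. By~\eqref{eq:powers}, the total length is at most $(2+2m)+4(k-1)m+2m=4km+2\le2n_cn+2$.
\end{proof}

\subsection{Quadratic time without tracking the particles}

The expensive part of the usual strategy is keeping track of where the particles are. We avoid it by holding one particle at a known position and guessing the positions of the others. The analysis resembles the classical argument for universal traversal sequences~\cite{akllr}.

\begin{theorem}\label{thm:random}
Given the boundary of a gatherable polyomino $P$, a randomized algorithm computes in $\bigO(n^2)$ time an SLP for a sequence of $\bigO(n_c^2n\log n)$ moves that gathers $P$ with probability at least $1-1/n$.
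\end{theorem}
\begin{proof}
Choose a state $o$ that is reachable from all states. Replacing it by $o\cdot e$, we may assume $o\in K$. Define the words $\alpha_q$ as in Section~\ref{sec:quadratic}. A backward breadth-first search in the pair graph yields a shortest merging word for every pair, with one rule per pair, as well as the state in which that pair ends. For $s\in K\setminus\{o\}$, let $g_s$ be this word for $\{o,s\}$, and let $g_o=\varepsilon$. Define
\[\sigma_s=g_s\,\alpha_{o\cdot g_s}\,e.\]
This word maps $Q$ into $K$ and sends both $o$ and $s$ to $o$. By Corollary~\ref{cor:pair}, its length is $\bigO(n_cn)$.

We return $\mv{dl}\,e\,\sigma_{s_1}\cdots\sigma_{s_t}$, where $t=\lceil k\ln(kn)\rceil$ and the $s_i$ are independent and uniform in $K$. After $\mv{dl}\,e$, there are at most $k$ particles, all in $K$. Wherever a particle is, the next factor sends it to $o$ with probability at least $1/k$, and it is then at $o$ after every later factor. So the sequence fails with probability at most $k(1-1/k)^t\le1/n$. The running time is $\bigO(m^2+t)\subseteq\bigO(n^2)$.
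\end{proof}

The moves can be read off the search trees in constant amortized time each. With $e$ the identity, the same proof gives a word of length $\bigO(m^3\log m)$ in $\bigO(|\Sigma|m^2)$ time that synchronizes an arbitrary synchronizing automaton with probability at least $1-1/m$.

\subsection{Writing out a sequence deterministically}

A merging plan is small enough that we can afford to track all particles through it. As in Eppstein's algorithm~\cite{eppstein}, we cut it into pieces and tabulate their actions.

\begin{theorem}\label{thm:explicit}
Given the boundary of a gatherable polyomino $P$, a gathering sequence of length $\bigO(n_c^2n)$ can be written out deterministically in $\bigO(n^2+n_c^2n)$ time.
\end{theorem}
\begin{proof}
View the plan from Theorem~\ref{thm:plan} as a tree with root $\bot$, in which $x\cdot w_xe$ is the parent of $x$. Give $x$ the weight $|w_x|+1$. The total weight is at most $3km$. Working from the leaves up, let the \emph{load} of a pair be its weight plus the loads of its unmarked children, and \emph{mark} the pair if its load is at least $m$. At most $3k$ pairs are marked, and every upward path of unmarked pairs has weight less than $m$.

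The \emph{block} $b_x$ of a pair $x$ follows the plan from $x$ to the first proper ancestor that is marked or equal to $\bot$. It uses shortened powers, except that the last power is $e$ itself. Thus $b_x$ sends $x$ to that ancestor and maps $K$ into $K$.

In $\bigO(m^2)$ time, we tabulate $q\cdot c^i$ for all $q\in Q$ and $i\le m$. A power can then be applied to a state in constant time, like a letter. Applying $b_x$ to a state takes $\bigO(m)$ time if $x$ is unmarked, and $\bigO(|w_x|+m)$ time if $x$ is marked. Hence we can tabulate the actions on $K$ of the blocks of all marked pairs in $\bigO(k^2m)$ time.

We output $\mv{dl}\,e$ and set $X=K$. While $|X|>1$, we pick a pair $x\subseteq X$, output the blocks on its path to $\bot$, and apply them to $X$. Each of these at most $k-1$ rounds merges $x$. Only its first block can belong to an unmarked pair, and applying that block takes $\bigO(km)$ time. Each of the at most $3k$ other blocks takes $\bigO(k)$ time. A round outputs at most $2(k-1)m$ letters of the plan, at most $2(k-1)m$ moves in shortened powers by~\eqref{eq:powers}, and at most $3k+1$ copies of $e$. So each round takes $\bigO(km)$ time and moves.
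\end{proof}

\section{Worst-case bounds with few convex corners}\label{sec:lower}

The simulation of binary automata in~\cite{tilt} spends four moves per letter. We now slow a simulation down by an arbitrary factor while keeping the number of convex corners fixed. The delay comes from a staircase of isolated obstacles, which have only reflex corners.

Let $A$ be a synchronizing automaton with states $Q=\{0,\dots,m-1\}$ and letters $0,1$, and let $\lambda\ge1$. For every state $q$, we lay out the \emph{lanes} in Table~\ref{tab:lanes}; see also Figure~\ref{fig:lanes}. Each lane has its own row or column. It ends where it meets the columns or rows of the two lanes listed for it. Comparing coordinates shows that each end indeed lies on the listed lane. The \emph{type} of a lane is its name without the superscript.

\begin{table}[ht]
\centering
\caption{The lanes for a state $q$.}\label{tab:lanes}
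\medskip
\begin{tabular}{llll}
\hline
Horizontal lane & Row & Left end & Right end\\
\hline
$b^q$ & $4q$ & $v_1^q$ & $r^q$\\
$h_i^q$, $0\le i<\lambda$ & $4((i+1)m+q)$ & $v_0^q$ & $v_{i+1}^q$\\
$h_\lambda^q$ & $4((\lambda+1)m+q)$ & $v_0^{q\cdot0}$ & $r^{q\cdot1}$\\
$t^q$ & $4((\lambda+3)m-1-q)$ & $v_0^q$ & $r^q$\\
\hline
Vertical lane & Column & Bottom end & Top end\\
\hline
$v_0^q$ & $4q$ & $h_0^q$ & $t^q$\\
$v_i^q$, $1\le i\le\lambda$ & $4(im+q)$ & $b^q$ & $h_i^q$\\
$r^q$ & $4((\lambda+2)m-1-q)$ & $b^q$ & $t^q$\\
\hline
\end{tabular}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.2cm,y=0.7cm,thick]
\draw (0,1)--(0,5)--(4,5)--(4,0)--(1,0)--(1,2);
\draw (0,1)--(1,1) (0,2)--(2,2) (0,3)--(3,3) (0,4)--(4,4) (2,0)--(2,3) (3,0)--(3,4);
\foreach \i in {1,2,3} \node[below] at (\i,0) {$v_\i$};
\foreach \i in {0,1,2,3} \node[left] at (0,\i+1) {$h_\i$};
\node[above] at (0,5) {$v_0$}; \node[above] at (4,5) {$r$};
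\node[above] at (2,5) {$t$}; \node[right] at (4,0) {$b$};
\foreach \x/\y in {0/1,0/5,4/5,4/0,1/0} \fill (\x,\y) circle (2.5pt);
\end{tikzpicture}
\caption{The lane types for $\lambda=3$. Each line stands for $m$ parallel lanes. Dots mark the turns.}\label{fig:lanes}
\end{figure}

A \emph{turn} is a common end of two lanes. Each state has five turns and $4\lambda$ other lane ends. Let $\Omega$ consist of the pixels $(x,y)$ with $x,y\ge0$ and $\max\{x,y\}\ge4m$ that are neither right of $r^0$ nor above $t^0$. We obtain $P(A,\lambda)$ from $\Omega$ by removing the pixel just beyond every lane end. At each turn, we also remove the diagonal pixel that joins the two removed ones.

All lane ends have coordinates divisible by $4$. Hence the removed pixels lie on no lane, and those removed at different points do not touch. For lane ends on the rim of $\Omega$, the pixels to be removed already lie outside $\Omega$. The only exception is the right end $(4m,4m)$ of $h_0^0$, and the pixel removed there does not touch the outside. So $P(A,\lambda)$ is a polyomino in which every lane is a segment. Its outer boundary has six corners, and its holes are single pixels and \textsf{L}-trominoes. Its convex corners are exactly those at the turns. Therefore
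\begin{equation}\label{eq:corners}
n_c=5m\qquad\text{and}\qquad n\le(16\lambda+30)m.
\end{equation}
Let $\overline q$ be the common end of $v_1^q$ and $b^q$, and let $\overline X=\{\overline q:q\in X\}$.

\begin{theorem}\label{thm:slow}
The polyomino $P(A,\lambda)$ is gatherable, and $\sgs(\overline X)\ge2\lambda\rt(X)$ for every non-empty $X\subseteq Q$.
\end{theorem}
\begin{proof}
Repeating $\mv{dl}$ brings every particle to a lower-left corner, that is, to some $\overline q$ or to the common end of some $v_0^q$ and $h_0^q$. In both cases, $\mv{rdl}$ then leads to $\overline q$. From $\overline q$, the sequence $(\mv{ur})^{\lambda-1}\mv u$ leads to $h_\lambda^q$. From there, $\mv{ldrd}$ leads to $\overline{q\cdot0}$ and $\mv{rdl}$ leads to $\overline{q\cdot1}$. So a synchronizing word for $A$ yields a gathering sequence.

For the lower bound, consider an alternating sequence that gathers $\overline X$. Each move carries every particle along a lane to one of its ends, and the next move uses the lane listed for that end. Hence all particles always use lanes of the same type. Superscripts change only in a move along type $h_\lambda$, which applies the letter $0$ or $1$ to all of them. In the end, all particles share a lane, so the word $w$ formed by these letters has $|X\cdot w|=1$.

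For $i\ge1$, type $h_i$ is entered only from $v_i$. For $i\ge2$, type $v_i$ is entered only from $h_{i-1}$. The particles start on type $v_1$ or $b$, and after each letter they are on type $v_0$ or $r$. So each letter of $w$ needs its own moves along all $2\lambda$ types $v_1,h_1,\dots,v_\lambda,h_\lambda$.
\end{proof}

\begin{corollary}\label{cor:lower}
For all sufficiently large $\kappa$ and all $\nu\ge\kappa$, there is a gatherable polyomino with $n_c\le\kappa$ and $n\le\nu$ in which gathering some two pixels takes $\Omega(\kappa\nu)$ moves.
\end{corollary}
\begin{proof}
Take $m=\lfloor\kappa/46\rfloor$ and $\lambda=\lfloor\nu/(46m)\rfloor$, so that $n_c\le\kappa$ and $n\le\nu$ by~\eqref{eq:corners}. Let $A$ be \Cerny's synchronizing automaton~\cite{cerny}: Letter $0$ adds $1$ modulo $m$, and letter $1$ makes state $0$ \emph{jump} to state $1$ and fixes all other states. To merge $X=\{0,\lfloor m/2\rfloor\}$, one of the two particles must jump at least $\lfloor m/2\rfloor$ times. Between two of its jumps, at least $m-1$ letters are read. Thus $\rt(X)\in\Omega(m^2)$, and Theorem~\ref{thm:slow} gives $\Omega(\lambda m^2)=\Omega(\kappa\nu)$ moves.
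\end{proof}

\begin{corollary}\label{cor:barrier}
Suppose that $\sgs(P)\le f(n_c)\,n+g(n_c)$ for all gatherable polyominoes $P$, where $f$ and $g$ are non-negative functions. Then every synchronizing binary automaton with $m$ states has a synchronizing word of length at most $8m\,f(5m)$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:slow} and~\eqref{eq:corners} give $2\lambda\rt(Q)\le f(5m)(16\lambda+30)m+g(5m)$. Divide by $2\lambda$ and let $\lambda\to\infty$.
\end{proof}

Similarly, $\lambda=1$ shows that writing out gathering sequences in $\bigO(n^{3-\varepsilon})$ time would imply the bound $\bigO(m^{3-\varepsilon})$ for binary automata.

\section{Conclusions}\label{sec:conclusions}

Gathering sequences can be found as fast as their existence is currently decided, provided that they are returned in compressed form. Table~\ref{tab:overview} compares the algorithms.

\begin{table}[ht]
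\centering
\caption{Algorithms for gathering all particles in the full tilt model.}\label{tab:overview}
\medskip
\begin{tabular}{lllll}
\hline
Time & Length & Output & Type & Reference\\
\hline
$\bigO(n_cn^2)$ & $\bigO(n_cn^2)$ & explicit & deterministic & \cite{tilt}\\
$\bigO(n^2+n_c^2n)$ & $\bigO(n_c^2n)$ & explicit & deterministic & \textbf{Thm.~\ref{thm:explicit}}\\
$\bigO(n^2)$ & $\bigO(n_c^2n\log n)$ & SLP & Monte Carlo & \textbf{Thm.~\ref{thm:random}}\\
$\bigO(n^2)$ & may be exponential & SLP & deterministic & \textbf{Cor.~\ref{cor:quadratic}}\\
\hline
\end{tabular}
\end{table}

Two questions stand out. First, can a deterministic algorithm achieve quadratic time and polynomial length at once? Theorem~\ref{thm:explicit} does so only for $n_c\in\bigO(\sqrt n)$.

Second, the worst-case number of moves is $\Theta(n_cn)$ for two particles, but for all particles it is only known to lie between $\Omega(n_cn)$ and $\bigO(n_c^2n)$. An upper bound $\bigO(n_cn)$ would prove the conjecture from~\cite{tilt} and, by Corollary~\ref{cor:barrier}, a quadratic bound for binary automata. Our construction needs holes, so this obstacle need not apply to simple polyominoes. For those, a quadratic bound remains open.

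\begin{thebibliography}{99}
\bibitem{akllr} R.~Aleliunas, R.~M.~Karp, R.~J.~Lipton, L.~Lov\'asz, and C.~Rackoff. Random walks, universal traversal sequences, and the complexity of maze problems. In \emph{FOCS}, 1979.
\bibitem{preprint} An asymptotic bound of $0.111n^3$ for the reset thresholds of synchronizing automata. Preprint, arXiv:2612.32328, 2026.
\bibitem{particle} A.~T.~Becker, E.~D.~Demaine, S.~P.~Fekete, J.~Lonsford, and R.~Morris-Wright. Particle computation: complexity, algorithms, and logic. \emph{Natural Computing} 18, 2019.
\bibitem{icra} A.~T.~Becker, S.~P.~Fekete, L.~Huang, P.~Keldenich, L.~Kleist, D.~Krupke, C.~Rieck, and A.~Schmidt. Targeted drug delivery: Algorithmic methods for collecting a swarm of particles with uniform, external forces. In \emph{ICRA}, 2020.
\bibitem{bs} M.~V.~Berlinkov and M.~Szyku{\l}a. Algebraic synchronization criterion and computing reset words. \emph{Information Sciences} 369, 2016. arXiv:1412.8363.
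\bibitem{cerny} J.~\Cerny. Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi. \emph{Matematicko-fyzik\'alny \v{C}asopis} 14, 1964.
\bibitem{edmonds} J.~Edmonds. Optimum branchings. \emph{Journal of Research of the National Bureau of Standards} 71B, 1967.
\bibitem{eppstein} D.~Eppstein. Reset sequences for monotonic automata. \emph{SIAM Journal on Computing} 19, 1990.
\bibitem{tilt} S.~P.~Fekete, J.~Friemel, P.~Kramer, J.-M.~Reinhardt, C.~Rieck, and C.~Scheffer. Tilt automata: Gathering particles with uniform external control. arXiv:2603.02796, 2026.
\bibitem{simple} S.~P.~Fekete, J.~Friemel, J.-M.~Reinhardt, and C.~Scheffer. Reconfiguration of externally controlled particles in simple, constructible domains. arXiv:2611.37557, 2026.
\bibitem{fulkerson} D.~R.~Fulkerson. Packing rooted directed cuts in a weighted directed graph. \emph{Mathematical Programming} 6, 1974.
\bibitem{ggst} H.~N.~Gabow, Z.~Galil, T.~Spencer, and R.~E.~Tarjan. Efficient algorithms for finding minimum spanning trees in undirected and directed graphs. \emph{Combinatorica} 6, 1986.
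\bibitem{kr} S.~Kiefer and A.~Ryzhikov. Efficiently computing the minimum rank of a matrix in a monoid of zero-one matrices. In \emph{STACS}, 2025.
\bibitem{pin} J.-\'E.~Pin. Sur un cas particulier de la conjecture de \Cerny. In \emph{ICALP}, 1978.
\bibitem{shitov} Y.~Shitov. An improvement to a recent upper bound for synchronizing words of finite automata. arXiv:1901.06542, 2019.
\bibitem{szykula} M.~Szyku{\l}a. Improving the upper bound on the length of the shortest reset words. In \emph{STACS}, 2018. arXiv:1702.05455.
\bibitem{open} M.~Szyku{\l}a. Synchronizing automata: Open problems. arXiv:2608.24245, 2026.
\end{thebibliography}

\end{document}
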